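\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tor}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Compl}{{\mathbb C}}
\newcommand{\Erw}{{\mathbb E}\,}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On the sharp constant in the Hardy-Littlewood majorant problem for random sets}
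\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The majorant constant: Some background}

The subject of this paper is the best constant in the majorant inequality for a random
subset of $[1,N]$. Write $e(\theta)=e^{2\pi i\theta}$ and $\tor=\R/\Z$. For a finite set
$A\subset\Z$ let
\[
D_A(\theta)=\sum_{n\in A}e(n\theta),\qquad
\calP_A=\Big\{\sum_{n\in A}a_ne(n\theta)\:\Big|\:|a_n|\le1\Big\},
\]
and abbreviate $D_N=D_{[1,N]}$. For $p\ge2$, the {\em majorant constant} $M_p(A)$ is the
least $M\ge1$ such that
\[
\|f\|_{L^p(\tor)}\le M\,\|D_A\|_{L^p(\tor)}\quad\text{for all }f\in\calP_A .
\]
Parseval's identity gives $M_p(A)=1$ when $p$ is an even integer. Hardy and
Littlewood~\cite{HL} found that $M_3(\{0,1,3\})>1$. For every $p>2$ that is not an even
integer the constants $M_p(A)$ are unbounded~\cite{Ba}, and for $A\subset[1,N]$ they can
be as large as a power of~$N$, see \cite{GR} and~\cite{MS2}.

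Typical sets behave much better. Let $S$ contain each integer of $[1,N]$ independently with
probability~$\tau$, and put $m=\tau N$. For $\tau=N^{-\delta}$, $0<\delta<1$, Mockenhaupt and
Schlag~\cite{MS1} proved that $M_p(S)\le N^\eps$ with probability tending to one, provided
$p\le7$ or $\delta\le\frac12$. At $p=3$ they obtained a bound independent of~$N$.
The journal version~\cite{MS2} gives the bound $N^\eps$ for all $p\ge2$ and all~$\delta$.

A bound independent of $N$ can in fact be read off for every $p$ from Bourgain's theorem on
random $\Lambda(p)$ sets, see \cite{Bo}, and also \cite{T} and~\cite{BIK}. The theorem applies
directly if $m\le N^{2/p}$. Otherwise one splits $S$ at random into about $mN^{-2/p}$ classes,
applies it to each class, and adds the results. This gives
$\Erw\sup_{\calP_S}\|f\|_p\les mN^{-1/p}$, which matches the contribution of
$|\theta|\les1/N$ to $\|D_S\|_p$. These arguments all lose a constant factor.

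We show that no factor needs to be lost: {\em for every $p\ge2$ and every choice of densities with
$\tau N\to\infty$, one has $M_p(S)\to1$ in probability.} If $\tau=N^{-\delta}$, then the
convergence is almost sure and uniform in $2\le p\le\infty$. This is Theorem~\ref{thm:main}.
It is proved by showing that for $p>2$ both $\|D_S\|_p^p$ and $\sup_{\calP_S}\|f\|_p^p$ are
asymptotic to
\begin{equation}
\label{eq:Q}
Q_p:=\Gamma\Big(1+\frac p2\Big)m^{\frac p2}+\tau^p\|D_N\|_p^p\asymp m^{\frac p2}+\frac{m^p}{N}.
\end{equation}
The first term comes from the values of size $\sqrt m$. We prove that for small $\tau$ these are nearly
Gaussian for {\em every} $f\in\calP_S$, even though the coefficients may depend on~$S$. The second term comes from
the values of size~$m$. There $f$ is controlled by $\tau$ times an element of $\calP_{[1,N]}$.

The second term therefore leads to a deterministic question: does the interval $[1,N]$ itself have majorant
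constant one? The Hausdorff-Young inequality only shows that its constant is bounded. For unimodular
coefficients this is the case of consecutive frequencies in the $L^p$ form of the sharp Littlewood
conjecture, see Kleme\v s~\cite{K}, who settled it for coefficients $\pm1$ and $p\le4$. The
corresponding lower bound in $L^1$ for complex coefficients was proved recently by G\'omez-Serrano,
Ortega-Cerd\`a and Tamura~\cite{GOT}. Theorem~\ref{thm:AP} answers the question completely:
{\em $M_p([1,N])=1$ for all $N$ and all $p\ge2$.}

Section~\ref{sec:random} contains the probabilistic part of the argument. Section~\ref{sec:AP}, which is independent of it,
contains the proof of Theorem~\ref{thm:AP}. We do not decide for which densities $M_p(S)$ is exactly
equal to one with high probability, and we do not treat the other random models of~\cite{MS1}.

\section{Random subsets have majorant constant $1+o(1)$}
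\label{sec:random}

\begin{theorem}
\label{thm:main}
Let $N\ge1$ and $0<\tau\le1$, and let $S\subset[1,N]$ contain each integer independently with
probability $\tau$. For every $p\ge2$ and $\eps>0$ there are $C,c>0$, depending only on $p$ and~$\eps$,
such that
\begin{equation}
\label{eq:main}
\Prob\Big[\sup_{|a_n|\le1}\Big\|\sum_{n\in S}a_ne(n\theta)\Big\|_{p}>(1+\eps)
\Big\|\sum_{n\in S}e(n\theta)\Big\|_{p}\Big]\le Ce^{-c\sqrt{\tau N}}.
\end{equation}
If $\tau=N^{-\delta}$ with $0<\delta<1$ fixed, then the same bound, with constants depending only on $\delta$
and $\eps$, holds for $\Prob[\sup_{2\le p\le\infty}M_p(S)>1+\eps]$. In particular,
$\sup_{p}M_p(S)\to1$ almost surely as $N\to\infty$.
\end{theorem}

\noindent Throughout this section $m=\tau N$. We say that a statement holds {\em typically} if it fails with
probability at most $Ce^{-c\sqrt m}$, where $C,c$ may depend on the other parameters of the statement but not on
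$N$ or~$\tau$. Since $C$ may be enlarged, we can always assume that $m$ is large. The theorem will be deduced from the
following asymptotic formula.

\begin{prop}
\label{prop:asym}
Let $2<p_0\le p_1<\infty$ and $\eps>0$. With $Q_p$ as in \eqref{eq:Q}, typically
\[
(1-\eps)Q_p\le\|D_S\|_p^p\le\sup_{f\in\calP_S}\|f\|_p^p\le(1+\eps)Q_p
\quad\text{for all }p_0\le p\le p_1.
\]
\end{prop}

\noindent We use two standard consequences of Bernstein's inequality for sums of independent bounded variables.
For fixed $0<\eta\le1$, typically $\big||S|-m\big|\le\eta m$, and
\begin{equation}
\label{eq:SZ}
\Prob\big[\|D_S-\tau D_N\|_\infty>\eta m\big]\le C_\eta Ne^{-c_\eta m}.
\end{equation}
For the latter, apply the inequality at $O(N/\eta)$ equally spaced points, and note that the derivative of
$D_S-\tau D_N$ is $O(Nm)$ if $|S|\le2m$.

\subsection{Level sets}

Our first goal is a distributional inequality without logarithmic losses. We enclose the large Fourier
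coefficients of a function in a set that is determined by a small part of~$S$. This way of organizing a union
bound goes back to Kleitman and Winston~\cite{KW}. A related greedy argument for $\Lambda(p)$ sets is given
in~\cite{BIK}, where variants based on entropy are announced. Entropy is used in a similar role in the proof of Chang's
inequality in~\cite{IMR}. For integers $j\ge1$ let
\[
\calG_j=\Big\{g:\tor\to[0,e^j]\:\Big|\:\int_\tor g=1\Big\}.
\]

\begin{lemma}
\label{lem:sum}
Typically, for all $j\ge1$ and all $g\in\calG_j$,
\[
\sum_{n\in S}|\hat g(n)|\les\sqrt{jm}+m\sqrt{e^j/N},
\]
with an absolute implied constant.
\end{lemma}
\begin{proof}
Fix $j$ and $\alpha\in\{1,\frac12,\frac14,\dots\}$, and put $k=64j\alpha^{-2}$. A {\em labelled set} is a set
$T\subset[1,N]$ together with numbers $\zeta_n\in\{\pm1,\pm i\}$, $n\in T$. To it we attach the convex set
\[
\calK_T=\{h\in\calG_j\:|\:\Rea(\zeta_n\hat h(n))\ge\alpha/2\text{ for all }n\in T\}.
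\]
We only consider those $T$ for which $\calK_T$ is nonempty. The functional $H(h)=\int h\log h$ is convex and
$L^2$-continuous on $\calG_j$, with values in $[0,j]$. By weak compactness it has a minimizer on $\calK_T$. Fix one, call it $g_T$, and set
\[
U_T=\{n\in[1,N]\:|\:|\hat g_T(n)|\ge\alpha/4\}.
\]
Then $T\subset U_T$, and $|U_T|\le16e^j\alpha^{-2}$ by Plancherel.

Let $g\in\calG_j$ and $A=\{n\in S\:|\:|\hat g(n)|\ge\alpha\}$. We claim that $A\subset U_T$ for some labelled
set $T\subset A$ with $|T|\le k$. Start with $T=\emptyset$. As long as there is some $n\in A\setminus U_T$, form $T'$ by adjoining $n$ to $T$,
with a label such that $\Rea(\zeta_n\hat g(n))\ge\alpha/2$. Then $g\in\calK_{T'}\subset\calK_T$, and comparison of the
$n$-th Fourier coefficients gives $\|g_{T'}-g_T\|_1\ge\alpha/4$. The function $h=\frac12(g_T+g_{T'})$ lies in $\calK_T$, so $H(h)\ge H(g_T)$. By Pinsker's
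inequality $\int u\log(u/v)\ge\frac12\|u-v\|_1^2$ for probability densities,
\begin{align*}
H(g_{T'})-H(g_T)&\ge H(g_{T'})+H(g_T)-2H(h)\\
&=\int g_{T'}\log\frac{g_{T'}}h+\int g_T\log\frac{g_T}h\ge\frac14\|g_{T'}-g_T\|_1^2\ge\frac{\alpha^2}{64}.
\end{align*}
So the procedure stops after at most $k$ steps, which proves the claim.

Now suppose that $k\le m$, and let
\[
r=k\log(4em/k)+k+32\tau e^j\alpha^{-2}+\sqrt m .
\]
For a fixed labelled set $T$, the event $T\subset S$ is independent of $S\cap(U_T\setminus T)$. Moreover,
\[
\Prob\big[|S\cap(U_T\setminus T)|\ge r\big]\le\exp\big(-r+(e-1)\tau|U_T|\big).
\]
The sum of $\Prob[T\subset S]$ over all labelled sets with $|T|\le k$ is at most
$\sum_{l\le k}(4m)^l/l!\le(4em/k)^k$. Hence, with probability at least $1-e^{-k-\sqrt m}$, every labelled $T\subset S$ with
$|T|\le k$ satisfies $|S\cap U_T|\le k+r$. The sum of $e^{-k}$ over all $j$ and $\alpha$ is less than one. So typically
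\[
\#\{n\in S\:|\:|\hat g(n)|\ge\alpha\}\les j\alpha^{-2}\log(m\alpha^2/j)+\tau e^j\alpha^{-2}+\sqrt m
\]
for all $j$, all $g\in\calG_j$, and all dyadic $\alpha\le1$ with $m\alpha^2\ge64j$. Let
$\alpha_0=8\sqrt{j/m}+\sqrt{e^j/N}$. If also $|S|\le2m$, then summing over dyadic $\alpha$ gives
\[
\sum_{n\in S}|\hat g(n)|\les\alpha_0m+\sum_{\alpha_0\le\alpha\le1}
\Big(\frac j\alpha\log\frac{m\alpha^2}j+\frac{\tau e^j}\alpha+\alpha\sqrt m\Big)
\les\sqrt{jm}+m\sqrt{e^j/N}. \qedhere
\]
\end{proof}

\begin{cor}
\label{cor:level}
There are absolute constants $C,c>0$ such that typically, for all $f\in\calP_S$ and all $\lambda>0$,
\begin{equation}
\label{eq:level}
|\{\theta\in\tor\:|\:|f(\theta)|>\lambda\}|\le Ce^{-c\lambda^2/m}+\frac{Cm^2}{N\lambda^2}.
\end{equation}
\end{cor}
\begin{proof}
Since $\calP_S$ is invariant under multiplication by $i$, it suffices to bound the measure of $E=\{\Rea f>\lambda/2\}$.
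Assume $|E|>0$, and choose $j\ge1$ with $e^{-j}\le|E|\le e^{1-j}$. Then $g=1_E/|E|$ belongs to $\calG_j$, and
\[
\frac\lambda2\le\Big|\int fg\Big|\le\sum_{n\in S}|\hat g(n)|\les\sqrt{jm}+m\sqrt{e^j/N}.
\]
Thus either $j\gtrsim\lambda^2/m$ or $e^{-j}\les m^2/(N\lambda^2)$.
\end{proof}

\subsection{A uniform central limit theorem}

Let $Z$ be a standard complex Gaussian variable, so that $\Erw|Z|^p=\Gamma(1+\frac p2)$. The next proof combines the products
$\prod(1+ix_n)$ used by Salem and Zygmund~\cite{SZ} for lacunary series with a random splitting of~$S$, a device
taken from~\cite{Bo}.

\begin{lemma}
\label{lem:clt}
Let $\phi\in C_c(\Compl)$ and $\gamma>0$. There is $\tau_0>0$ such that for $\tau\le\tau_0$, typically
\[
\Big|\int_\tor\phi\Big(\frac f{\sqrt m}\Big)-\Erw\phi\Big(\frac{\|f\|_2}{\sqrt m}Z\Big)\Big|\le\gamma
\quad\text{for all }f\in\calP_S.
\]
\end{lemma}
\begin{proof}
Approximate $\phi$ uniformly by a smooth function of compact support and apply Fourier inversion. It then suffices to prove the
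assertion for the functions $z\mapsto e^{i\Rea(wz)}$, simultaneously for all $|w|\le L$, where $L$ is fixed. We may assume that $|S|\le2m$. Put
\[
b_n=w\hat f(n),\qquad x_n(\theta)=m^{-\frac12}\Rea\big(b_ne(n\theta)\big),\qquad P=\prod_{n\in S}(1+ix_n).
\]
Then $|x_n|\le Lm^{-1/2}$ and $|P|\le e^{L^2}$. By orthogonality, $\sum x_n^2$ differs from the constant $\frac1{2m}\sum|b_n|^2$ by
$O_L(m^{-1/2})$ in $L^2(\tor)$. Since $e^{ix}=(1+ix)\exp(-x^2/2+O(|x|^3))$ for small real $x$, we get
\[
\int_\tor e^{i\sum x_n}=\exp\Big(-\frac{|w|^2\|f\|_2^2}{4m}\Big)\int_\tor P+O_L(m^{-\frac12}).
\]
The exponential on the right is the required Gaussian expectation. So we have to show that $\int P$ is close to one, uniformly
over all $|b_n|\le L$.

Let $T$ be a uniformly chosen subset of $S$, and let $\Erw_T$ denote the average over this choice. Then
\[
\frac d{dt}\prod_{n\in S}(1+itx_n)=2i\,\Erw_T\sum_{n\in S\setminus T}x_n\prod_{l\in T}(1+2itx_l).
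\]
Let $\calH_T$ be the set of all products $h=\prod_{l\in T}(1+iy_l)$, where $y_l=m^{-1/2}\Rea(c_le(l\theta))$ and $|c_l|\le2L$.
This set is closed under complex conjugation. Integrating over $0\le t\le1$ and over $\tor$ therefore gives
\begin{equation}
\label{eq:W}
\Big|\int_\tor P-1\Big|\le2L\,\Erw_TW,\qquad
W:=m^{-\frac12}\sup_{h\in\calH_T}\sum_{n\in S\setminus T}|\hat h(n)|.
\end{equation}

Fix $\eta>0$, and condition on $T$, where $|T|\le2m$. The elements of $\calH_T$ are bounded by $B=e^{4L^2}$. The derivative of $h$ with
respect to $(c_l)$ in a direction $(c_l')$ with $|c_l'|\le1$ is
\[
h\cdot\Big(i\sum_{l\in T}y_l'+\sum_{l\in T}\frac{y_ly_l'}{1+iy_l}\Big),\qquad y_l'=m^{-\frac12}\Rea(c_l'e(l\theta)).
\]
Its $L^2$ norm is at most $B(1+4L)$. Hence $\calH_T$ contains an $\eta$-net in $L^2$ with at most $e^{Am}$ elements, where $A=A(L,\eta)$.

Given $T$, the events $n\in S$, $n\notin T$, are independent and have probability $\tau/(2-\tau)\le\tau$. Fix $h$ in the net and put
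$v_n=\sqrt m\,|\hat h(n)|$, so that $\sum v_n^2\le B^2m$. The terms with $v_n>B^2/\eta$ add up to at most $\eta m$. Let $V$ be the sum of the
other terms over $n\in S\setminus T$, and let $u=(A+2)/\eta$. Since $\tau\sum_{n=1}^Nv_n\le B\sqrt\tau\,m$,
\[
\Erw[e^{uV}\,|\,T]\le\exp\big(ue^{uB^2/\eta}B\sqrt\tau\,m\big)\le e^m
\]
if $\tau\le\tau_0(L,\eta)$. So $V>\eta m$ has conditional probability at most $e^{-(A+1)m}$. Take the union over the net. By Cauchy-Schwarz,
passing from the net to $\calH_T$ increases $W$ by at most $2\eta$ when $|S|\le2m$. Thus
\[
\Prob\big[|S|\le2m,\ W>4\eta\big]\le e^{-m}.
\]
Finally, $W\le2B$ whenever $|S|\le2m$. By Markov's inequality, typically $\Erw_TW\le5\eta$. As $\eta$ is arbitrary, the lemma follows from~\eqref{eq:W}.
\end{proof}

\subsection{The peaks}

On a set of measure $O(1/N)$ we can pass from $S$ to the whole interval. We use polynomial approximation, as in the dense model theorem, see~\cite{Go}.
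This is the only place where Theorem~\ref{thm:AP} enters.

\begin{lemma}
\label{lem:peak}
Given $K\ge1$ and $\gamma>0$, there is $0<\eta\le1$ with the following property. If $\|D_S-\tau D_N\|_\infty\le\eta m$, then
\[
\|f\|_{L^p(E)}\le\tau\|D_N\|_p+\gamma\,mN^{-\frac1p}
\]
for all $2\le p<\infty$, all $f\in\calP_S$, and all $E\subset\tor$ with $|E|\le K/N$.
\end{lemma}
\begin{proof}
Note that $|S|=D_S(0)\le2m$. By duality, $\|f\|_{L^p(E)}\le\sum_{n\in S}|\hat g(n)|$ for some $g$ supported in $E$ with $\|g\|_{p'}\le1$.
H\"older's inequality gives $\|g\|_1\le A:=KN^{-1/p}$. Choose a polynomial $q$ in $z$ and $\bar z$ with $\big|q(z)-|z|\big|\le\gamma/(6K)$ for $|z|\le1$.
The sequence $q(\hat g(n)/A)$ is the Fourier transform of a linear combination of convolution products of $g/A$ and $\overline{g(-\cdot)}/A$. This is a
measure whose total variation is at most a constant $C_q$. Consequently,
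\[
\Big|\sum_{n\in S}q(\hat g(n)/A)-\tau\sum_{n=1}^Nq(\hat g(n)/A)\Big|\le C_q\|D_S-\tau D_N\|_\infty\le C_q\eta m .
\]
For $\eta\le\gamma/(2KC_q)$ it follows that
\[
\sum_{n\in S}|\hat g(n)|\le\tau\sum_{n=1}^N|\hat g(n)|+\gamma\,mN^{-\frac1p}.
\]
The sum on the right equals $\int h\bar g$ for some $h\in\calP_{[1,N]}$. By Theorem~\ref{thm:AP} it is at most $\|D_N\|_p$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:asym}]
Implied constants depend only on $p_0$ and $p_1$. Fix a small $\gamma>0$. We choose a large $K$ depending on $\gamma$, then the numbers $\tau_0$ and $\eta$ of the
preceding lemmas, and finally take $m$ large. We may assume that $\big||S|-m\big|\le\gamma m$ and that \eqref{eq:level} holds.
If $m\ge N^{1/p_1}$, then by \eqref{eq:SZ} we may also assume that $\|D_S-\tau D_N\|_\infty\le\eta m$.

Let $\phi_p(z)=|z|^p\min\big(1,(2-|z|/K)_+\big)$. These functions, for $p_0\le p\le p_1$, form a compact set in the uniform norm. So if $\tau\le\tau_0$, we may assume that the
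conclusion of Lemma~\ref{lem:clt} holds for all of them. If $\tau>\tau_0$, then $m^p/N=\tau m^{p-1}$ shows that
\begin{equation}
\label{eq:dense}
K^pm^{\frac p2}\le\gamma Q_p\quad\text{for large }m .
\end{equation}

For the upper bound, let $f\in\calP_S$ and split $\tor$ into
\[
E_1=\{|f|\le K\sqrt m\},\quad E_2=\{K\sqrt m<|f|\le m/K\},\quad E_3=\{|f|>m/K\}.
\]
The integral of $|f|^p$ over $E_1$ is at most $m^{p/2}\int\phi_p(f/\sqrt m)$, and also at most $K^pm^{p/2}$. Since $\|f\|_2^2\le|S|$, Lemma~\ref{lem:clt} or \eqref{eq:dense} gives
\[
\int_{E_1}|f|^p\le\Gamma\Big(1+\frac p2\Big)m^{\frac p2}+O(\gamma Q_p).
\]
Summing \eqref{eq:level} over dyadic levels, we find for large $K$
\[
\int_{E_2}|f|^p\les K^pe^{-cK^2}m^{\frac p2}+K^{2-p}\,\frac{m^p}N\les\gamma Q_p .
\]
Again by \eqref{eq:level}, $|E_3|\les e^{-cm/K^2}+K^2/N$. If $m\ge N^{1/p_1}$, this is $O(K^2/N)$ for large $m$. Lemma~\ref{lem:peak}, with a multiple of $K^2$ in place of $K$, then gives
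\[
\int_{E_3}|f|^p\le\tau^p\|D_N\|_p^p+O(\gamma Q_p).
\]
If $m<N^{1/p_1}$, then the same bound holds because $(2m)^p|E_3|\les m^pe^{-cm/K^2}+K^2$. Adding up, we obtain $\|f\|_p^p\le(1+O(\gamma))Q_p$.

For the lower bound, let $J=\{|\theta|\le K/N\}$. If $\tau\le\tau_0$, then Lemma~\ref{lem:clt} gives, for large $K$ and $N\ge m$ large,
\begin{align*}
\int_{\tor\setminus J}|D_S|^p&\ge m^{\frac p2}\Big(\int_\tor\phi_p\Big(\frac{D_S}{\sqrt m}\Big)-(2K)^p|J|\Big)\\
&\ge\Gamma\Big(1+\frac p2\Big)m^{\frac p2}-O(\gamma Q_p).
\end{align*}
If $\tau>\tau_0$, the final bound is trivial by~\eqref{eq:dense}. We also have
\[
\int_J|D_S|^p\ge\tau^p\|D_N\|_p^p-O(\gamma Q_p).
\]
For $m\ge N^{1/p_1}$ this follows from the two estimates
\[
\|D_S-\tau D_N\|_{L^p(J)}\le\eta m(2K/N)^{\frac1p},\qquad\int_{\tor\setminus J}|D_N|^p\les(N/K)^{p-1},
\]
if $\eta$ is small enough. For $m<N^{1/p_1}$ it is trivial, since $\tau^p\|D_N\|_p^p\le m^p/N\le1$. Thus $\|D_S\|_p^p\ge(1-O(\gamma))Q_p$.
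\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p=2$ there is nothing to prove, and for $p>2$ the bound \eqref{eq:main} follows from Proposition~\ref{prop:asym}.

Now let $\tau=N^{-\delta}$ and $q=2/(1-\delta)$, so that $m^{q/2}=N$. By Proposition~\ref{prop:asym}, typically all $f\in\calP_S$ satisfy both
$\|f\|_q\le A|S|^{1/2}$ and $\|f\|_q^q\le A|S|^q/N$, where $A=A(\delta)$. For $2\le p\le q$, define $\vartheta$ by
$\frac1p=\frac{1-\vartheta}2+\frac\vartheta q$. Then H\"older's inequality gives
\[
\|f\|_p\le A^\vartheta|S|^{\frac12}\le A^\vartheta\|D_S\|_p .
\]
For $q\le p<\infty$ we have $\|f\|_p^p\le|S|^{p-q}\|f\|_q^q\le A|S|^p/N$. On the other hand, $|D_S(\theta)|\ge|S|(1-2\pi N|\theta|)$ implies
$\|D_S\|_p^p\ge|S|^p/(\pi N(p+1))$. Hence $M_p(S)\le(\pi A(p+1))^{1/p}$.

These two bounds show that $M_p(S)\le1+\eps$ for all $p$ outside a compact interval $[p_0,p_1]\subset(2,\infty)$ that depends only on $\delta$ and~$\eps$.
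Proposition~\ref{prop:asym} covers that interval, and $M_\infty(S)=1$. The almost sure convergence follows from the Borel-Cantelli lemma.
\end{proof}

\section{Arithmetic progressions have majorant constant one}
\label{sec:AP}

\begin{theorem}
\label{thm:AP}
For every $N\ge1$, every $2\le p\le\infty$, and all complex numbers $|a_n|\le1$,
\[
\Big\|\sum_{n=1}^Na_ne(n\theta)\Big\|_{L^p(\tor)}\le\Big\|\sum_{n=1}^Ne(n\theta)\Big\|_{L^p(\tor)} .
\]
Equivalently, $M_p(A)=1$ for every finite arithmetic progression $A$.
\end{theorem}

\noindent Even integers and $p=\infty$ require no proof. The ranges $2<p<4$ and $p>4$ are treated by different methods.

\subsection{Test functions with prescribed Fourier coefficients}

The following scheme is taken from the proof of the $L^1$ inequality in~\cite{GOT}. One changes the phases of the Fourier coefficients of a bounded test
function by applying the tangent, solving a Carath\'eodory-Fej\'er problem, and applying the arctangent. For $p>2$ we need two additions. First, the
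size of the new test function has to be controlled in an integral sense. Second, it has to be complex valued, and for this we work with two analytic functions at once.

We identify $\tor$ with the unit circle through $z=e(\theta)$. Let $\calB$ be the set of functions that are analytic near the closed unit disc and have modulus less than one on it.
The function $b$ in the next lemma is the classical maximum entropy solution of the Carath\'eodory-Fej\'er problem.

\begin{lemma}
\label{lem:CF}
Let $B=\sum_{k\ge0}B_kz^k\in\calB$. Let $c=\sum_{k=0}^dc_kz^k$, where $|c_k|\le B_k$ for $0\le k\le d$. Then there is $b\in\calB$ with $b=c+O(z^{d+1})$ and
\[
\int_\tor\log(1-|b|^2)\ge\int_\tor\log(1-|B|^2).
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\tor)$ onto the polynomials of degree at most~$d$. On this space define $Tu=\Pi(cu)$ and $T_0u=\Pi(Bu)$.
In the basis of monomials, the entries of $T_0$ dominate the moduli of the entries of~$T$. Hence $\|T\|\le\|T_0\|<1$, and the Neumann series gives
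\[
0<\kappa:=\la(I-T^*T)^{-1}1,1\ra\le\kappa_0:=\la(I-T_0^*T_0)^{-1}1,1\ra .
\]
Put $u=\kappa^{-1}(I-T^*T)^{-1}1$ and $v=Tu$. Then $u(0)=1$ and $T^*v=u-\kappa^{-1}$. For $0\le j\le d$,
\[
\la v,z^jv\ra=\la v,T\Pi(z^ju)\ra=\la u-\kappa^{-1},z^ju\ra .
\]
Therefore $|u|^2-|v|^2=\kappa^{-1}$ on $\tor$. In particular, $u$ has no zeros on~$\tor$. This remains true if $c$ is replaced by $sc$ with $0\le s\le1$, and $u=1$ for $s=0$.
By the argument principle, $u$ has no zeros in the closed disc. Thus $b=v/u$ belongs to $\calB$, it satisfies $b=c+O(z^{d+1})$, and $\int\log(1-|b|^2)=-\log\kappa$.

Let $u_0$ be the polynomial obtained in the same way from $T_0$. Then $\int\log|u_0|=0$, and by Jensen's inequality
\[
\kappa_0^{-1}=\|u_0\|_2^2-\|T_0u_0\|_2^2\ge\int_\tor|u_0|^2(1-|B|^2)\ge\exp\int_\tor\log(1-|B|^2).
\]
Since $\kappa\le\kappa_0$, the lemma follows.
\end{proof}

Write $\tan w=w\,\varphi(w^2)$ and $\arctan w=w\,\chi(w^2)$. The function $\varphi$ is analytic in $|\zeta|<\pi^2/4$ and has nonnegative Taylor coefficients, and $\chi$ is analytic in $|\zeta|<1$.
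As the tangent maps the strip $|\Rea w|<\pi/4$ conformally onto the unit disc,
\begin{equation}
\label{eq:inverse}
\varphi(\zeta)\,\chi\big(\zeta\varphi(\zeta)^2\big)=1\quad\text{for }|\zeta|<\pi^2/16 .
\end{equation}

\begin{lemma}
\label{lem:point}
Let $|b_1|,|b_2|<1$ and $\psi=b_1\chi(b_1b_2)+\overline{b_2\chi(b_1b_2)}$. Then $|\psi|<\pi/2$ and
\[
\cos^2|\psi|\ge\frac{(1-|b_1|^2)(1-|b_2|^2)}{|1+b_1b_2|^2},
\]
with equality if $b_1=b_2$.
\end{lemma}
\begin{proof}
The right-hand side equals $1-\rho^2$, where $\rho=|b_1+\bar b_2|/|1+b_1b_2|<1$. So we must show that $|\psi|\le\arcsin\rho$. By continuity we may assume $b_1b_2\ne0$.
Replacing $(b_1,b_2)$ by $(\omega b_1,\bar\omega b_2)$ with $|\omega|=1$ changes neither $|\psi|$ nor~$\rho$. We may therefore take
\[
b_1=e^s\tan w,\qquad b_2=e^{-s}\tan w,\qquad w=\tfrac12(x+iy),
\]
with $s,x,y$ real and $|x|<\pi/2$. Then $\psi=e^sw+e^{-s}\bar w$. Also $|1+b_1b_2|=|\cos w|^{-2}$, and $2|\cos w|^2\tan w=\sin x+i\sinh y$. This gives
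\[
|\psi|^2=x^2\cosh^2s+y^2\sinh^2s,\qquad\rho^2=\sin^2x\cosh^2s+\sinh^2y\sinh^2s .
\]
Now $(\arcsin\rho)^2=\sum_{j\ge1}\gamma_j\rho^{2j}$ with $\gamma_1=1$ and all $\gamma_j\ge0$. Hence
\[
(\arcsin\rho)^2\ge\cosh^2s\sum_{j\ge1}\gamma_j\sin^{2j}x+\sinh^2y\sinh^2s\ge|\psi|^2,
\]
with equality if $s=0$.
\end{proof}

\begin{prop}
\label{prop:test}
Let $\psi_0:\tor\to(-\frac\pi2,\frac\pi2)$ be real analytic, and suppose that $\beta_k:=\hat\psi_0(k)\ge0$ for $|k|\le d$. Let $c_k\in\Compl$ satisfy $|c_k|\le\beta_k$ for $|k|\le d$.
Then there is a continuous function $\psi:\tor\to\Compl$ with $|\psi|<\pi/2$, $\hat\psi(k)=c_k$ for $|k|\le d$, and
\[
\int_\tor\log\cos|\psi|\ge\int_\tor\log\cos\psi_0 .
\]
\end{prop}
\begin{proof}
The function $X=\frac12\beta_0+\sum_{k\ge1}\hat\psi_0(k)z^k$ is analytic near the closed disc, and $2\Rea X=\psi_0$ on~$\tor$. So $B=\tan X$ belongs to $\calB$.
The equality case of Lemma~\ref{lem:point} and the mean value property of $\log|1+B^2|$ give
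\begin{equation}
\label{eq:psi0}
\int_\tor\log\cos\psi_0=\int_\tor\log(1-|B|^2)-\log\big(1+\tan^2(\beta_0/2)\big).
\end{equation}
Put
\[
X_1=\frac{c_0}2+\sum_{k=1}^dc_kz^k,\qquad X_2=\frac{\bar c_0}2+\sum_{k=1}^d\bar c_{-k}z^k .
\]
Since $X_1X_2(0)=|c_0|^2/4<\pi^2/16$, the functions $X_j\varphi(X_1X_2)$, $j=1,2$, are analytic near~$0$. Because $\beta_{-k}=\beta_k$ and $\varphi$ has nonnegative coefficients, their Taylor coefficients up to order $d$ are
dominated in modulus by those of $B=X\varphi(X^2)$. Lemma~\ref{lem:CF} provides $b_1,b_2\in\calB$ with
\[
b_j=X_j\varphi(X_1X_2)+O(z^{d+1}),\qquad\int_\tor\log(1-|b_j|^2)\ge\int_\tor\log(1-|B|^2).
\]
The functions $Y_j=b_j\chi(b_1b_2)$ are analytic near the closed disc, and $Y_j=X_j+O(z^{d+1})$ by~\eqref{eq:inverse}. Hence $\psi=Y_1+\overline{Y_2}$ has the required Fourier coefficients.
By Lemma~\ref{lem:point}, $|\psi|<\pi/2$ and
\[
\int_\tor\log\cos|\psi|\ge\int_\tor\log(1-|B|^2)-\log|1+b_1(0)b_2(0)| .
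\]
Since $b_1(0)b_2(0)=\tan^2(|c_0|/2)\le\tan^2(\beta_0/2)$, comparison with \eqref{eq:psi0} finishes the proof.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:AP} for $2<p<4$}

In this subsection we center the frequencies and write
\[
F(\theta)=\sum_{n=1}^Na_ne\big((2n-N-1)\theta\big),\qquad D(\theta)=\frac{\sin2\pi N\theta}{\sin2\pi\theta}.
\]
Thus $D$ is the polynomial $F$ with all $a_n=1$. This change does not affect the norms in the theorem.

\begin{lemma}
\label{lem:pos}
For every $t>0$, the Fourier coefficients of $\arctan(tD)$ of order $|k|\le N-1$ are nonnegative.
\end{lemma}
\begin{proof}
It suffices to prove this for the derivative with respect to $t$. With $x=2\pi\theta$, that derivative is
\begin{align*}
\frac D{1+t^2D^2}&=\frac{\sin x\,\sin Nx}{\sin^2x+t^2\sin^2Nx}\\
&=\int_0^\infty\big(e^{-s\sin^2x}\sin x\big)\big(e^{-st^2\sin^2Nx}\sin Nx\big)\,ds
\end{align*}
for almost every $x$. The integral of the modulus of the integrand is at most $|D|$, so Fubini's theorem applies.

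The function $\sin x\cos^{2l}x$ is a negative multiple of the derivative of $\cos^{2l+1}x$. It is therefore a nonnegative combination of the functions $\sin jx$, $j\ge1$.
The same is then true of $e^{-s\sin^2x}\sin x=e^{-s}e^{s\cos^2x}\sin x$. So the integrand is a nonnegative combination of the products
\[
2\sin jx\,\sin lNx=\cos(lN-j)x-\cos(lN+j)x,\qquad j,l\ge1 .
\]
The terms with a minus sign all have frequency greater than~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP} for $2<p<4$]
By convexity we may assume that $|a_n|=1$ for all~$n$. Let
\[
\Phi(r)=r\arctan r-\tfrac12\log(1+r^2)=\max_{0\le s<\pi/2}\,(rs+\log\cos s),\qquad r\ge0,
\]
the maximum being attained at $s=\arctan r$. Fix $t>0$. By Lemma~\ref{lem:pos} we can apply Proposition~\ref{prop:test} with $\psi_0=\arctan(tD)$, $d=N-1$, and $c_k=\beta_k\hat F(k)$.
The resulting function $\psi$ satisfies $\int F\bar\psi=\int D\psi_0$. Therefore
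\begin{equation}
\label{eq:Phi}
\begin{aligned}
\int_\tor\Phi(t|F|)&\ge\int_\tor\big(t|F||\psi|+\log\cos|\psi|\big)\\
&\ge\int_\tor\big(tD\psi_0+\log\cos\psi_0\big)=\int_\tor\Phi(t|D|).
\end{aligned}
\end{equation}
Let $\Psi(r)=r^2/2-\Phi(r)$. Since $\|F\|_2=\|D\|_2$, we obtain $\int\Psi(t|F|)\le\int\Psi(t|D|)$. From $\Psi(0)=\Psi'(0)=0$ and $\Psi''(r)=r^2/(1+r^2)$ we see that $0<\Psi(r)\le\min(r^2,r^4)$ for $r>0$. So for $2<p<4$,
\[
\int_0^\infty\Psi(tr)\,t^{-p-1}\,dt=C_p\,r^p\quad\text{with }0<C_p<\infty .
\]
Integrating in $t$ yields $\|F\|_p\le\|D\|_p$.
\end{proof}

\begin{remark}
If $|a_n|\ge1$, then \eqref{eq:Phi} remains valid: use the phases of the $a_n$ to define~$c_k$. Integrating it against $t^{-p-1}$ gives $\|F\|_p\ge\|D\|_p$ for $1<p<2$.
The limit $p\to1$ is the inequality of~\cite{GOT}.
\end{remark}

\subsection{Stability at the even integers}

For $p>4$ we compare $p$ with the two neighboring even integers. This requires a quantitative form of the majorant inequality at those exponents. From now on we assume $N\ge4$ and use a different normalization.
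Let $x_n=(n-\frac{N+1}2)/N$ and
\[
F(\xi)=\frac1N\sum_{n=1}^Na_ne(x_n\xi),\qquad D(\xi)=\frac1N\sum_{n=1}^Ne(x_n\xi)=\frac{\sin\pi\xi}{N\sin(\pi\xi/N)},
\]
where $|a_n|\le1$. Under $\xi\mapsto\xi+N$ both functions are multiplied by $(-1)^{N-1}$. Integrals in $\xi$ are taken over $[-N/2,N/2]$. Set
\[
I_p=\int|D|^p,\qquad\Delta_p=I_p-\int|F|^p .
\]
Then $I_2=1$ and $I_4=\frac23+\frac1{3N^2}$, and our task is to show that $\Delta_p\ge0$. We are free to translate $F$ and to multiply it by a unimodular constant.

We first record some elementary facts. A {\em grid} is a set $\xi+\Z$, regarded as $N$ points of $\R/N\Z$. By Parseval's identity, the sum of $|F|^2$ over any grid equals $\frac1N\sum|a_n|^2\le1$.
The function $\Sigma(\xi)=\sum_{k=1}^N|F(\xi+k)|^4$ contains only the frequencies $0$ and $\pm1$, so that
\begin{equation}
\label{eq:grids}
\Sigma(\xi)+\Sigma(\xi+\tfrac12)=2\int|F|^4 .
\end{equation}
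If $F(0)=1-\sigma$ is real and $Y=F-D$, then $\frac1N\sum(1-\Rea a_n)=\sigma$. As the terms of this sum are nonnegative, and $|a_n-1|^2\le2(1-\Rea a_n)$,
\begin{equation}
\label{eq:Y}
\big|\Rea Y(\xi)+\Rea Y(-\xi)\big|\le2\sigma,\qquad\sum_{k=1}^N|Y(\xi+k)|^2\le2\sigma .
\end{equation}

Let $\lambda=D(\frac12)$, so that $2/\pi\le\lambda\le0.654$. Then
\begin{equation}
\label{eq:two}
|F(\xi)|+|F(\xi+1)|\le2\lambda\quad\text{for all }\xi .
\end{equation}
Indeed, the left-hand side is at most $\frac2N\sum_n|\cos(\pi x_n+y)|$ for some real~$y$. This expression has period $\pi/N$ in $y$, and it equals $2\lambda\cos y$ for $|y|\le\pi/(2N)$.

Finally, $|D(\xi)|\le1/(2|\xi|)$ for $|\xi|\le N/2$, and
\begin{equation}
\label{eq:side}
|D(\xi)|\le b:=\sqrt{2/27}<0.273\quad\text{for }1\le|\xi|\le N/2 .
\end{equation}
Only $1\le\xi\le2$ needs to be checked. There $N\sin(\pi\xi/N)\ge4\sin(\pi\xi/4)$, which gives $|D(\xi)|\le y(1-2y^2)\le b$ with $y=\cos(\pi\xi/4)$.

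\begin{lemma}
\label{lem:L4}
If $r=\|F\|_\infty\ge\frac45$, then $\Delta_4\ge\frac35(1-r)$.
\end{lemma}
\begin{proof}
Suppose that some nonnegative numbers have sum at most $1$ and are all at most~$u$. By convexity, the sum of their squares is at most $u^2+(1-u)^2$ if $\frac12\le u\le1$, and at most $2u^2+(1-2u)^2$ if $\frac13\le u\le\frac12$.
It is always at most $u$. We apply this repeatedly to the values of $|F|^2$ on a grid.

There is a grid on which the maximum of $|F|$ is attained at two distinct points. To see this, consider for each $k$ modulo $N$ the set of those $\xi\in\R$ for which $\xi+k$ is the only maximum point on its grid.
These $N$ sets are open, disjoint, and translates of each other, so they cannot cover~$\R$. Fix such a grid, and let $\mu$ be the maximum of $|F|$ on it.

\medskip\noindent{\em Case 1: $\mu\le\lambda$.} Normalize $F$ so that the grid is $\frac12+\Z$ and $F(0)=\rho:=\max_{k\in\Z}|F(k)|$. Put $\sigma=1-\rho$, so that $\sigma\ge1-r$.
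Let $\Sigma_D$ be the function $\Sigma$ formed with $D$. Since $\Sigma_D(0)=1$, \eqref{eq:grids} gives
\[
2\Delta_4=1-\Sigma(0)-E,\qquad E:=\Sigma(\tfrac12)-\Sigma_D(\tfrac12).
\]
We bound $E$ in two ways. First, $\Sigma(\frac12)\le2\lambda^4+(1-2\lambda^2)^2$ and $\Sigma_D(\frac12)\ge2\lambda^4$. Hence
\[
E\le(1-8/\pi^2)^2\le0.036 .
\]
Second, the points $\pm\frac12$ make a nonpositive contribution to $E$. At the other points of the grid we use
\begin{align*}
|F|^4-D^4&=2D^2(|F|^2-D^2)+(|F|^2-D^2)^2\\
&\le4D^3\Rea Y+\big(2D^2+(|F|+|D|)^2\big)|Y|^2 .
\end{align*}
These points form a symmetric subset of $\R/N\Z$ on which $|D|\le b$ and $|F|\le\lambda$, and the sum of $D^2$ over them is $1-2\lambda^2\le0.19$. So by~\eqref{eq:Y},
\[
E\le4b(1-2\lambda^2)\sigma+2\big(2b^2+(\lambda+b)^2\big)\sigma\le2.3\,\sigma .
\]

If $\sigma\le0.05$, then $1-\Sigma(0)\ge2\rho^2(1-\rho^2)\ge3.5\,\sigma$, and so $2\Delta_4\ge1.2\,\sigma$. If $\sigma>0.05$, put $s=\min(\sigma,0.2)$, which is still at least $1-r$.
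Using $\Sigma(0)\le\rho^2\le(1-s)^2$ and $0.05\le s\le0.2$, we get
\[
2\Delta_4\ge2s-s^2-0.036\ge1.2\,s .
\]
This settles Case 1.

\medskip\noindent{\em Case 2: $\mu>\lambda$.} Since $2\mu^2\le1$, we have $\Sigma\le\frac12$ on our grid. On every grid, $\Sigma\le r^4+(1-r^2)^2$. Hence \eqref{eq:grids} and $I_4\ge\frac23$ give
\begin{equation}
\label{eq:case2}
\Delta_4\ge r^2(1-r^2)-\tfrac1{12}.
\end{equation}
Normalize $F$ so that $F(0)=r$. By \eqref{eq:two}, the two maximum points on the grid are at distance at least $2$ in $\R/N\Z$. So $|F(\xi)|>\lambda$ for some $1\le|\xi|\le N/2$.
The numbers $a_n-r$ have mean zero and mean square at most $1-r^2$. Therefore
\[
F(\xi)-rD(\xi)=\frac1N\sum_n(a_n-r)\big(e(x_n\xi)-D(\xi)\big),
\]
and Cauchy-Schwarz gives
\[
\lambda<r|D(\xi)|+\sqrt{1-r^2}\sqrt{1-D(\xi)^2}=\sin\big(\arccos r+\arcsin|D(\xi)|\big).
\]
By \eqref{eq:side}, $\arccos r>\arcsin(2/\pi)-\arcsin b>0.690-0.276$, so that $r<0.916$. The function $r^2(1-r^2)-\frac1{12}-\frac35(1-r)$ is concave on $[0.8,0.916]$. Its values at the two endpoints exceed $0.027$ and $0.001$, respectively.
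The lemma now follows from~\eqref{eq:case2}.
\end{proof}

\begin{lemma}
\label{lem:even}
For every integer $k\ge2$ one has $\Delta_{2k}\ge\Delta_4/(k-1)$.
\end{lemma}
\begin{proof}
Let $\nu$ be the measure with mass $a_n/N$ at the point $Nx_n$, and let $u_1$ be the corresponding measure with all $a_n=1$. Denote their $j$-fold convolution powers by $\nu_j$ and $u_j$, with $u_0$ the unit mass at~$0$.
The $u_j$ are even, $|\nu_j|\le u_j$, and $\int|F|^{2k}=N\sum_t|\nu_k(t)|^2$. Also $u_2(y)=N^{-1}(1-|y|/N)_+$ for $y\in\Z$. By Cauchy-Schwarz,
\[
|\nu_k(t)|^2\le\Big(\sum_{|y|<N}|\nu_2(y)|\,u_{k-2}(t-y)\Big)^2\le u_k(t)\sum_{|y|<N}\frac{|\nu_2(y)|^2}{u_2(y)}\,u_{k-2}(t-y),
\]
with equality throughout when $\nu=u_1$. Summing over $t$, we obtain
\[
\Delta_{2k}\ge N\sum_{|y|<N}\big(u_2(y)^2-|\nu_2(y)|^2\big)\frac{u_{2k-2}(y)}{u_2(y)} .
\]
It remains to show that $u_{2j}(y)\ge u_2(y)/j$ for $j\ge1$ and $|y|<N$. For all integers $z$,
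\[
\tfrac12\big(u_2(z+y)+u_2(z-y)\big)\ge(1-|y|/N)\,u_2(z).
\]
This is trivial for $|z|\ge N$, and otherwise the left-hand side is at least $N^{-1}(1-\max(|y|,|z|)/N)$. Summing against $u_{2j-2}(z)$ gives $u_{2j}(y)\ge(1-|y|/N)u_{2j}(0)$.
Finally, $u_j$ is a probability measure on at most $jN$ points, so $u_{2j}(0)=\sum_tu_j(t)^2\ge1/(jN)$.
\end{proof}

\subsection{The case $p>4$}

\begin{proof}[Proof of Theorem~\ref{thm:AP} for $p>4$]
Consider first $N\le3$. By convexity we may take $|a_n|=1$. For $N\le2$ the modulus of the polynomial is then a translate of $|D_N|$. For $N=3$ it is a translate of $|2\cos2\pi\theta+a|$ with $|a|=1$.
The square of this function is affine in $\Rea a$. So the integral of its $p$-th power is a convex function of $\Rea a\in[-1,1]$, and both $a=1$ and $a=-1$ give $\|D_3\|_p^p$.

Now let $N\ge4$, and keep the notation of the previous subsection. Write $p=n+2s$, where $n\ge4$ is even and $0<s<1$. Suppose that $\Delta_p<0$, and let $r=\|F\|_\infty$. Since $\Delta_n\ge0$ and $\log I_p$ is convex in $p$,
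\[
r^{2s}I_n\ge\int|F|^p>I_p\ge I_n\,(I_4/I_2)^s .
\]
Thus $r^2>\frac23$, and in particular $r>\frac45$. Normalize $F$ so that $F(0)=r$, and put $\sigma=1-r$. Lemmas~\ref{lem:L4} and~\ref{lem:even} give
\begin{equation}
\label{eq:gain}
\Delta_n\ge\frac{6\sigma}{5(n-2)},\qquad\Delta_{n+2}\ge\frac{6\sigma}{5n}.
\end{equation}

Let $t=n/(n-2)$ and, for $x\ge0$,
\[
R(x)=\frac{(1-s)\,x^n}{n(n-1)}+\frac{st\,x^{n+2}}{(n+1)(n+2)}-\frac{t^s\,x^p}{p(p-1)} .
\]
Then $R'(0)=0$ and $R''(x)=x^{n-2}\big(1-s+stx^2-(tx^2)^s\big)\ge0$. So $z\mapsto R(|z|)$ is convex on~$\Compl$. Using this, the evenness of $D$, and \eqref{eq:Y}, we find
\[
\int\big(R(|D|)-R(|F|)\big)\le-\int R'(|D|)\,\sgn(D)\,\Rea Y\le\sigma\int R'(|D|).
\]
The set where $|D|>x$ has measure at most $1/x$, and it is empty for $x\ge1$. Hence
\[
\int R'(|D|)\le\int_0^1\frac{R''(x)}x\,dx=\frac{1-s}{n-2}+\frac{st}n-\frac{t^s}{p-2}=\frac G{n-2},
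\]
where $G=1-t^s/(1-s+st)$. Inserting the definition of $R$ and \eqref{eq:gain}, we arrive at
\[
\frac{t^s\,\Delta_p}{p(p-1)}\ge\frac\sigma{n-2}\Big[\frac65\Big(\frac{1-s}{n(n-1)}+\frac s{(n+1)(n+2)}\Big)-G\Big].
\]
We show that the bracket is nonnegative, which contradicts $\Delta_p<0$.

For $n=4$ this is the inequality $2^s\ge(1+s)(0.9+0.06s)$. It holds because $2^s\ge1+0.693s+0.24s^2$, and the quadratic $0.1-0.267s+0.18s^2$ has negative discriminant.

For $n\ge6$ we use Hoeffding's lemma $1-s+se^y\le e^{sy+y^2/8}$ with $y=\log t$, together with $\log t\le(t-1)/\sqrt t$. These give
\[
G\le\log\frac{1-s+st}{t^s}\le\frac{(\log t)^2}8\le\frac1{2n(n-2)}\le\frac6{5(n+1)(n+2)} .
\]
The last step is equivalent to $7n^2-39n-10\ge0$, which is true for $n\ge6$. This completes the proof.
\end{proof}

\end{document}
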